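\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\usepackage{sectsty}
\sectionfont{\normalsize}
\subsectionfont{\normalsize\normalfont\itshape}

\def\cH{{\mathcal H}}
\def\cW{{\mathcal W}}
\def\cI{{\mathcal I}}
\def\gB{{\mathfrak B}}
\def\sE{{\mathsf E}}
\def\sT{{\mathsf T}}
\def\sV{{\mathsf V}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\bZ{{\mathbb Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\hfill{\sl Claude. Autonomous unpublished manuscript}
\bigskip

\noindent{\large\bf On Einstein Causality for arbitrary measurements of relativistic spatial localization}
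\bigskip

\begin{abstract}
The theorems of Malament and of Halvorson and Clifton forbid relativistic position observables whose effects commute at spacelike separation. Commutativity follows from the absence of superluminal signals only for special rules of state update. This leaves open whether some other rule makes position measurable in agreement with Einstein causality. I prove that, for a particle, none does. For every mass and spin and every additive, translation-covariant notion of localization, all instruments measuring a non-zero effect of a bounded region change detection probabilities at arbitrarily large spacelike distance. If the spin or helicity is finite, the identity is in fact the only quantum operation which preserves the probabilities of a Poincar\'e-covariant localization in a wedge. I also prove that no such theorem holds for general systems with positive energy. A system with unbounded continuous mass spectrum carries a Poincar\'e-covariant, causal, non-commutative localization observable whose sequential measurements transmit no signals and have statistics independent of their order.
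\end{abstract}

\tableofcontents

\section{Introduction}

It is an old question whether the position of a relativistic quantum particle can be measured without conflict with causality. The modern formulation assigns an effect $\sE(\Delta)$, that is, an operator between $0$ and $I$, to each region $\Delta$ of a rest space. Its expectation value is the probability of a detection in $\Delta$. As Moretti stressed in \cite{M23}, the question has two separate parts.

\begin{itemize}
\item[(I1)] {\em Do the detection probabilities propagate causally?} Hegerfeldt's theorem \cite{Heg} excludes this for sharp localization. For positive-operator valued measures (POVMs) the answer can be affirmative. Causal localization observables are now available for the electron and for the massive scalar boson, including one derived from Terno's proposal \cite{Terno}; see \cite{C17,M23,C24,DM,CDM}.

\item[(I2)] {\em Can the measurement be performed without sending a signal outside the light cone?} This depends on the post-measurement state, which the POVM does not determine.
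\end{itemize}

The central result on (I2) is due to Halvorson and Clifton \cite[Theorem 2]{HC}, following Malament \cite{Mal} and Busch \cite{Busch}. If $\sE$ is additive and translation covariant, the energy is bounded below in every frame, and
\begin{equation}\label{MC}
[\sE(\Delta),\sE(\Delta')]=0\quad\mbox{for spacelike separated $\Delta,\Delta'$},
\end{equation}
then $\sE(\Delta)=0$ for all bounded $\Delta$.

The physical requirement, however, is the absence of signals. It implies (\ref{MC}) when the state is updated by the L\"uders rule \cite{BS,Busch}, and related results hold for other restricted classes of measurements \cite{Beck,M26a}. For general instruments, non-disturbance does not imply commutativity \cite{AGG,HW}. For this reason \cite{M23} regards the no-go results on (I2) as inconclusive, and leaves (I2) open for the observables studied there. The later work \cite{M26a} argues, from an additional principle of local detectability, that localization effects are not locally measurable. To my knowledge, the mathematical problem has remained open: {\em is there any instrument at all which measures $\sE(\Delta)$ and does not signal?}

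This paper contains three main results.

\medskip
(A) For a particle there is no such instrument (Theorem \ref{NOGO}). At every spacelike distance, the signal has a positive lower bound which does not depend on the instrument. The theorem covers all systems of sharp mass $m\geq 0$, with arbitrary internal degrees of freedom. It also covers systems with any mass spectrum if the effect commutes with the mass, and free bosons of bounded particle number. It assumes neither commutativity, nor normalization, nor Lorentz covariance, nor complete positivity.

\medskip
(B) An elementary particle of finite spin or helicity admits no local operations of any kind (Theorem \ref{RIGID}). An operation which preserves the probabilities of a Poincar\'e-covariant localization in a wedge is the identity map.

\medskip
(C) For general systems with positive energy, the Halvorson--Clifton theorem becomes false when (\ref{MC}) is replaced by the absence of signals (Theorem \ref{GO}). It remains false if one adds Poincar\'e covariance, Castrigiano's causality condition, and independence of all sequential statistics from the order of the measurements. Thus (A) cannot be obtained by a general derivation of (\ref{MC}) from these principles.

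\medskip
Other approaches change the framework. They use local measurement schemes for quantum fields \cite{FV}, conditional localization in a laboratory \cite{M26b}, or real projections \cite{LO}. Here I keep the ordinary notions of additive localization and of instrument.

Section \ref{secSET} fixes the setting. Section \ref{secTRAP} derives a general obstruction from repeated measurements, and Section \ref{secNOGO} shows that particles are subject to it. Sections \ref{secRIGID} and \ref{secGO} prove (B) and (C). The last section discusses the scope of the results. Four technical lemmata are proved in the appendix.

\section{Localization observables and their measurements}\label{secSET}

\subsection{Systems with positive energy}

I use $c=\hbar=1$ and the signature $-,+,+,+$. The open future cone is $\sV_+$, and $\sT_+$ is the set of its unit vectors. A Minkowskian coordinate system is fixed, and translations are written $a=(t,x)\in\bR\times\bR^3$. Hilbert spaces are complex and separable.

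A {\bf positive-energy system} is a Hilbert space $\cH$ with a strongly continuous unitary representation
$$U_a=e^{i(tH-x\cdot P)}$$
of $\bR^4$ such that the joint spectrum of $(H,P)$ lies in $\overline{\sV_+}$. Its {\bf mass operator} is $M:=(H^2-P^2)^{1/2}$. For $B\in\gB(\cH)$, I write $B_a:=U_aBU_a^\dagger$.

Positivity of the energy will be used through a sequential form of the Reeh--Schlieder argument.

\begin{lemma}\label{UC}
Let $O\subset\bR^4$ be open and non-empty.
\begin{itemize}
\item[(1)] If $B$ is bounded and $BU_a\psi=0$ for $a\in O$, then $BU_a\psi=0$ for all $a$.
\item[(2)] If $B_k$ and $\psi_k$ are bounded sequences of operators and vectors with $\int_O\|B_kU_a\psi_k\|^2da\to0$, then $B_kU_ae^{-H}\psi_k\to0$ for all $a$.
\end{itemize}
\end{lemma}
\begin{proof} See Appendix \ref{APP}. \end{proof}

\subsection{Spatial localization observables and counters}

Suppose that $U$ extends to the orthochronous Poincar\'e group, or to the covering of its identity component. Following \cite{C17,M23}, a {\bf spatial localization observable} consists of a normalized POVM $\Delta\mapsto\sE(\Delta)$ on the Lebesgue sets of every spacelike hyperplane $\Sigma$, with $U_g\sE(\Delta)U_g^\dagger=\sE(g\Delta)$. It satisfies {\bf Castrigiano's causality condition} if
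\begin{equation}\label{CC}
\sE(\Delta)\leq\sE\big(\Sigma'\cap(J^+(\Delta)\cup J^-(\Delta))\big)
\end{equation}
for all $\Delta$ and all spacelike hyperplanes $\Sigma'$, where $J^\pm$ denote the causal future and past.

The negative results need much less structure.

\begin{definition}
A {\bf counter} for a positive-energy system is an operator $D\geq0$ such that, for some $\ell>0$,
\begin{equation}\label{ADD}
\sum_{x\in S}D_{(0,x)}\leq I\quad\mbox{for every finite $S\subset\ell\bZ^3$}.
\end{equation}
\end{definition}

If $\sE$ is finitely additive and translation covariant, then $\sE(\Delta)$ is a counter for every bounded $\Delta\subset\{t=0\}$. Indeed, it suffices to take $\ell$ larger than the diameter of $\Delta$.

\subsection{Instruments and the no-signalling requirement}

An {\bf instrument for $D$} is a pair $\cI_0,\cI_1$ of positive linear maps on the trace class with
$$\tr\cI_1(\rho)=\tr(\rho D),\qquad \tr\cI_0(\rho)=\tr(\rho(I-D)).$$
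The outcome $1$ is called a {\bf click}, and $\cI_s(\rho)$ is the unnormalized state after the outcome $s$. The dual of $\cI_0+\cI_1$ is a normal, positive, unital map $\Phi$ on $\gB(\cH)$.

For $d>0$ consider the wedge $\cW_d:=\{(t,x)\:|\:x^1>|t|+d\}$ and define
$$\sig_d(\Phi):=\sup_{a\in\cW_d}\|\Phi(D_a)-D_a\|.$$
This is the supremum, over all states and all copies of the counter displaced into $\cW_d$, of the change in click probability caused by performing the measurement. If $D=\sE(\Delta)$ and $d$ exceeds the diameter of $\Delta$, all these copies are spacelike separated from $\Delta$. For a measurement carried out in any bounded spacetime region, Einstein causality therefore demands that $\sig_d(\Phi)=0$ for some $d$.

\section{An obstruction from repeated measurements}\label{secTRAP}

\subsection{The heuristic idea of a trap}

A non-signalling measurement preserves the mean of any linear combination $A$ of distant counters. A state which almost maximizes $A$ therefore continues to do so, with high probability, during a long series of measurements. Suppose that such states cannot escape to infinite energy. Positivity of the energy then forces them to have tails of a definite size in the laboratory, so the counter keeps clicking at a definite rate. By Lemma \ref{UC}, the same rate must occur when the initial state is moved elsewhere. One state then produces this rate in arbitrarily many laboratories, which contradicts (\ref{ADD}).

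\begin{definition}
A {\bf trap} for a counter $D$ is an operator $A=\int D_a\,d\mu(a)$, where $\mu$ is a finite real Borel measure of compact support, such that
\begin{itemize}
\item[(a)] $\lambda:=\sup\sigma(A)>0$;
\item[(b)] no sequence of unit vectors satisfies both $\langle\psi_k|A\psi_k\rangle\to\lambda$ and $e^{-H}\psi_k\to0$.
\end{itemize}
\end{definition}

\subsection{A counter with a trap cannot be measured without signals}

The next proof uses martingales in the manner familiar from the theory of quantum trajectories \cite{KM}.

\begin{theorem}\label{TRAP}
If a counter $D$ has a trap, then for every $d>0$ there is $\eta>0$ such that $\sig_d(\Phi)\geq\eta$ for all instruments for $D$.
\end{theorem}

\begin{proof}
Let $O_r\subset\bR^4$ be the open Euclidean ball of radius $r$ about $0$. A translate of a trap is a trap, so we may assume $\supp\mu+O_3\subset\cW_d$.

{\em Step 1: almost maximal states have tails.} Put
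$$F:=\frac1{|O_2|}\int_{O_2}D_c\,dc,\qquad F':=\frac1{|O_2|}\int_{O_1}D_c\,dc.$$
I claim that $F'+\lambda I-A\geq\gamma I$ for some $\gamma>0$. Otherwise there are unit vectors with $\langle\psi_k|F'\psi_k\rangle\to0$ and $(\lambda I-A)\psi_k\to0$. Lemma \ref{UC} gives $D^{1/2}U_ae^{-H}\psi_k\to0$ for all $a$. Hence $Ae^{-H}\psi_k\to0$ by dominated convergence, and
$$\lambda\|e^{-H}\psi_k\|^2\leq\lambda\langle\psi_k|e^{-H}\psi_k\rangle
=\langle(\lambda I-A)\psi_k|e^{-H}\psi_k\rangle+\langle\psi_k|Ae^{-H}\psi_k\rangle\to0.$$
This is impossible for a trap. Since $F'_b\leq F$ for $b\in O_1$, the claim yields
\begin{equation}\label{TAIL}
\gamma I-F\leq\lambda I-A_b\qquad(b\in O_1).
\end{equation}

{\em Step 2: many laboratories.} Fix an integer $n\geq2/\gamma$, and let $y_j$ be the translation by $j\ell$ along the $x^2$ axis, $j=1,\dots,n$. These translations preserve $\cW_d$, and (\ref{ADD}) gives $\sum_jF_{y_j}\leq I$.

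Given an instrument for $D$, define a {\em round} as follows. Choose $j\in\{1,\dots,n\}$ and $c\in O_2$ uniformly and independently. Apply the instrument translated by $a=y_j+c$, namely $\rho\mapsto U_a\cI_s(U_a^\dagger\rho U_a)U_a^\dagger$. Record $j$ if there is a click, and $0$ otherwise.

A round is an instrument with $n+1$ outcomes, in which the outcome $j\geq1$ has effect $F_{y_j}/n$. Let $\Psi$ be the dual of the sum of its maps. For $b\in O_1$ and $c\in O_2$, the set $\supp\mu+y_j+b-y_i-c$ lies in $\cW_d$ for all $i,j$. Thus the positive operator $R:=\lambda I-A_{y_j+b}$ obeys $\|\Psi(R)-R\|\leq\|\mu\|\sig_d(\Phi)$. As $\Psi$ is a contraction,
\begin{equation}\label{DRIFT}
\|\Psi^r(R)-R\|\leq r\|\mu\|\sig_d(\Phi)\qquad(r=0,1,\dots).
\end{equation}

Perform $N$ rounds, and let $Y_j$ be the fraction of them with record $j$. The records are the outcomes of a finite POVM. So there are operators $0\leq G_j\leq\gamma I$ such that $\langle\varphi|G_j\varphi\rangle$ is the expectation of $(\gamma-nY_j)_+$ for every initial unit vector $\varphi$. In every state the expectation of $n\sum_{j\geq1}Y_j$ is at most $1$. Consequently
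\begin{equation}\label{COVER}
\sum_{j=1}^nG_j\geq(n\gamma-1)I\geq I.
\end{equation}

{\em Step 3: a trapped state clicks often.} Take $\varphi=U_{y_j+b}\psi$ with $b\in O_1$ and $\|\psi\|=1$. Let $\rho_r$ be the normalized state conditioned on the first $r$ records, and put
$$\overline Y_j:=\frac1{nN}\sum_{r=0}^{N-1}\tr(\rho_rF_{y_j}).$$
Then $N(Y_j-\overline Y_j)$ is a sum of $N$ martingale differences bounded by $1$, so that $\mathbb E|Y_j-\overline Y_j|\leq N^{-1/2}$. By (\ref{TAIL}),
$$(\gamma-nY_j)_+\leq n|Y_j-\overline Y_j|+\frac1N\sum_{r=0}^{N-1}\tr(\rho_rR).$$
Since $\mathbb E\tr(\rho_rR)=\langle\varphi|\Psi^r(R)\varphi\rangle$, inequality (\ref{DRIFT}) gives
\begin{equation}\label{KEY}
\|G_j^{1/2}U_{y_j+b}\psi\|^2\leq\frac n{\sqrt N}+\langle\psi|(\lambda I-A)\psi\rangle+N\|\mu\|\sig_d(\Phi)\qquad(b\in O_1).
\end{equation}

{\em Step 4: conclusion.} Suppose that no $\eta$ exists. For every $N$ choose an instrument with $\sig_d(\Phi)\leq N^{-2}$, and call $G_{j,N}$ its operators for $N$ rounds. Choose unit vectors with $\langle\psi_N|A\psi_N\rangle\to\lambda$. The right-hand side of (\ref{KEY}) then tends to zero. By Lemma \ref{UC}, $G_{j,N}^{1/2}e^{-H}\psi_N\to0$ for every $j$. Now (\ref{COVER}) gives $e^{-H}\psi_N\to0$, which is impossible for a trap.
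\end{proof}

\section{Every position measurement of a particle transmits signals}\label{secNOGO}

To construct a trap, I look for an inequality which holds for classical free particles and is violated by interference. At high energy the classical inequality is restored, so the maximal violation cannot occur there.

\subsection{Classical inequalities hold at high energy}

A {\bf test} is a finite family of times $t_i$ and real functions $f_i\in C_c^\infty(\bR^3)$ such that
\begin{equation}\label{TEST}
\sum_if_i(x+t_iv)\leq0\quad\mbox{for all $x\in\bR^3$ and $|v|\leq1$}.
\end{equation}
Given a counter $D$, the {\bf operator of the test} is
$$A:=\sum_iD_{t_i}(f_i),\qquad D_t(f):=\int f(x)D_{(t,x)}\,dx.$$

On $L^2(\bR^3)$, let $X$ be the position operator and $P=-i\nabla$. Writing $f(x)=\int\hat f(q)e^{iq\cdot x}dq$, we have for every real Borel function $\omega$
\begin{equation}\label{FOURIER}
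e^{it\omega(P)}f(X)e^{-it\omega(P)}=\int\hat f(q)\,e^{iq\cdot X}e^{it(\omega(P+q)-\omega(P))}\,dq.
\end{equation}
The next statement is a variant of Egorov's theorem.

\begin{lemma}\label{EGOROV}
For a test and $m\geq0$, put $\omega_m(p):=(1+m^2+p^2)^{1/2}$ and
$$B_m:=\sum_ie^{it_i\omega_m(P)}f_i(X)e^{-it_i\omega_m(P)}.$$
The positive part $(B_m)_+$ is compact and norm continuous in $m$, and it tends to zero in norm as $m\to\infty$.
\end{lemma}
\begin{proof} See Appendix \ref{APP}. \end{proof}

To transfer this to $\cH$, define
$$W:\cH\to L^2(\bR^3)\otimes\cH,\qquad(W\psi)(x):=D^{1/2}U_{(0,x)}^\dagger\psi.$$
Integrating the translates of (\ref{ADD}) over a lattice cell gives $\|W\|^2\leq\ell^3$. The map $W$ intertwines the spatial momentum on $\cH$ with $P\otimes I$, and
\begin{equation}\label{DIL}
D_t(f)=e^{itH}W^\dagger f(X)We^{-itH}.
\end{equation}

\begin{proposition}\label{HIGH}
Suppose that $M$ is bounded, or that $D$ commutes with $M$. Put $M':=0$ if $M$ is bounded and $M':=M$ otherwise. Let $\Pi_R$ be the spectral projector of $\Omega:=(1+M'^2+P^2)^{1/2}$ for $(R,\infty)$. The operator $A$ of any test has the following properties.
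\begin{itemize}
\item[(1)] $\Pi_RA\Pi_R\leq\epsilon_RI$, where $\epsilon_R\to0$ as $R\to\infty$.
\item[(2)] If $\sup\sigma(A)>0$, then $A$ is a trap.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Define $\Omega$ and $\Pi_R$ also on $L^2(\bR^3)\otimes\cH$, using $P\otimes I$ and $I\otimes M'$. In both cases $W$ intertwines the two versions. On the range of $\Pi_R$ in $\cH$, the operator
$$H-\Omega=\frac{M^2-M'^2-1}{H+\Omega}$$
has norm $O(1/R)$. By (\ref{DIL}),
$$\Pi_RA\Pi_R=W^\dagger\Pi_RB\Pi_RW+O(1/R),\qquad B:=\sum_ie^{it_i\Omega}f_i(X)e^{-it_i\Omega}.$$
In a spectral representation of $M'$, the operator $B$ is a direct integral of copies of the $B_m$. Therefore $\Pi_RB\Pi_R$ is bounded above by $\sup_m\|(B_m)_+1_{(R,\infty)}(\omega_m(P))\|$. This tends to zero by Lemma \ref{EGOROV}.

(2) $H$ is bounded on the range of $I-\Pi_R$. If unit vectors satisfy $e^{-H}\psi_k\to0$, it follows that $(I-\Pi_R)\psi_k\to0$ for every $R$. Then $\limsup_k\langle\psi_k|A\psi_k\rangle\leq0$ by (1).
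\end{proof}

\subsection{Interference violates the classical inequalities}

The fringes of two superposed plane waves are not transported with either of the two group velocities. A mixture of two classical beams cannot imitate them.

\begin{proposition}\label{FRINGE}
Suppose that $D\xi\neq0$ for an eigenvector $\xi$ of $M$, or that $D\neq0$ commutes with $M$. Then the operator $A$ of some test satisfies $\sup\sigma(A)>0$.
\end{proposition}

\begin{proof}
Assume first $M\xi=m\xi$ and $D\xi\neq0$, and put $E(p):=(m^2+p^2)^{1/2}$. The continuous function $W\xi$ is not zero. Write $(W\xi)(x)=\int e^{ip\cdot x}w(p)\,dp$ in the $L^2$ sense, with $0\neq w\in L^2(\bR^3;\cH)$.

By separability there is $w_0\neq0$ such that $\|w(p)-w_0\|<\|w_0\|/4$ on a set of positive measure. Choose two linearly independent Lebesgue points $p_1,p_2$ of $w$ in this set. Then $\langle w(p_1)|w(p_2)\rangle\neq0$. Let $\phi_\delta$ be the sum of the indicator functions of the balls of radius $\delta$ about $p_1$ and $p_2$, divided by the volume of one ball. For $\psi_\delta:=\phi_\delta(P)\xi$,
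$$\langle\psi_\delta|D_{(t,x)}\psi_\delta\rangle=\Big\|\int e^{i(p\cdot x-E(p)t)}\phi_\delta(p)w(p)\,dp\Big\|^2.$$
As $\delta\to0$, this converges locally uniformly to
$$u(t,x):=\alpha+{\rm Re}\big(\beta e^{i(k\cdot x-\nu t)}\big),\qquad k:=p_1-p_2,\quad\nu:=E_1-E_2,$$
where $E_j:=E(p_j)$, $\alpha>0$ and $\beta\neq0$.

Let $v_j:=p_j/E_j$. The number $\Gamma:=E_1E_2-p_1\cdot p_2-m^2$ is strictly positive by the Cauchy--Schwarz inequality, and
$$k\cdot v_1-\nu=\Gamma/E_1,\qquad k\cdot v_2-\nu=-\Gamma/E_2.$$
Fix $\tau>0$ such that $\theta_j:=\tau(k\cdot v_j-\nu)\notin2\pi\bZ$ for $j=1,2$. For real $f\in C_c^\infty(\bR^3)$, put
$$f_1(x):=-f(x-\tau v_1)-f(x-\tau v_2),\qquad f_2(x):=f(x-\tau v_1-\tau v_2).$$
A change of variables gives
$$\int\big(f\,u(0,\cdot)+f_1\,u(\tau,\cdot)+f_2\,u(2\tau,\cdot)\big)dx
={\rm Re}\Big(\beta(1-e^{i\theta_1})(1-e^{i\theta_2})\int fe^{ik\cdot x}dx\Big).$$
Since $k\neq0$, we can choose $f$ so that this equals $3$. On the other hand, the classical sum
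$$s(x,v):=f(x)+f_1(x+\tau v)+f_2(x+2\tau v)$$
vanishes identically for $v=v_1$ and for $v=v_2$.

It remains to penalize all other velocities. Make the following choices in order.
\begin{itemize}
\item Take $0\leq h\in C_c^\infty(\bR^3)$ equal to $1$ on the supports of all $s(\cdot,v)$ with $|v|\leq1$.
\item Take $\epsilon>0$ with $\epsilon\int h\,u(0,\cdot)\,dx\leq1$.
\item Take $r>0$ such that $s(x,v)\leq\epsilon$ whenever $v$ is within $3r$ of $\{v_1,v_2\}$.
\item Take $0\leq g\in C_c^\infty(\bR^3)$ which vanishes within $r$ of $\{v_1,v_2\}$, and is at least $4\|f\|_\infty$ at all points $|v|\leq1+r$ at distance at least $2r$ from $\{v_1,v_2\}$.
\end{itemize}
If $|x|/T\leq r$ on $\supp h$, then $s(x,v)-\epsilon h(x)-g(v+x/T)\leq0$ for all $x$ and $|v|\leq1$. For large $T$, therefore,
$$A:=D_0(f-\epsilon h)+D_\tau(f_1)+D_{2\tau}(f_2)-D_T(g(\cdot/T))$$
is the operator of a test.

Fix $\delta$ so small that the first three terms have total expectation larger than $1$ in $\psi_\delta$, and that $g(p/E(p))=0$ on $\supp\phi_\delta$. By (\ref{FOURIER}), $e^{iTE(P)}g(X/T)e^{-iTE(P)}\to g(P/E(P))$ strongly as $T\to\infty$. Hence
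$$\langle\psi_\delta|D_T(g(\cdot/T))\psi_\delta\rangle\to\langle W\psi_\delta|g(P/E(P))W\psi_\delta\rangle=0,$$
and $\langle\psi_\delta|A\psi_\delta\rangle>0$ for large $T$.

Now let $D\neq0$ commute with $M$, and decompose $\cH$, $U$ and $D$ over the spectrum of $M$. Almost every fibre is a system of sharp mass $m$ with a counter $D(m)$, and $D(m)\neq0$ on a non-null set. For each $m$ in that set, the first part gives a four-term test whose operator $A(m)$ has $\sup\sigma(A(m))>0$. This condition is open on the set of four-term tests, regarded as a subset of the separable metric space $(\bR\times L^1(\bR^3))^4$. So the tests can be taken from a fixed countable family. One of them works on a non-null set of masses, and its operator on $\cH$ has $\sup\sigma(A)>0$.
\end{proof}

\subsection{The no-go theorem}

Traps survive second quantization up to a fixed particle number. Let $\cH^{\leq N_0}$ be the subspace of the symmetric Fock space over $\cH$ with at most $N_0\geq1$ particles. Let $d\Gamma(B)$ be the one-body operator associated with $B$. If $D$ is a counter on $\cH$, then $d\Gamma(D)/N_0$ is a counter on $\cH^{\leq N_0}$.

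\begin{lemma}\label{FOCK}
Let $M$ be bounded and let $A$ be the operator of a test with $\sup\sigma(A)>0$. Then $d\Gamma(A)$ is a trap for $d\Gamma(D)/N_0$ on $\cH^{\leq N_0}$.
\end{lemma}
\begin{proof} See Appendix \ref{APP}. \end{proof}

\begin{theorem}\label{NOGO}
Let $D$ be a counter for a positive-energy system. Assume one of the following.
\begin{itemize}
\item[(a)] $D\neq0$ commutes with $M$. For a system of sharp mass $m\geq0$ this just means $D\neq0$.
\item[(b)] $M$ is bounded, and $D\xi\neq0$ for some eigenvector $\xi$ of $M$.
\item[(c)] The system is $\cH_1^{\leq N_0}$ and $D=d\Gamma(D_1)/N_0$, where the counter $D_1$ on $\cH_1$ satisfies (b).
\end{itemize}
Then for every $d>0$ there is $\eta>0$ such that every instrument for $D$ satisfies
$$\sup_{a\in\cW_d}\|\Phi(D_a)-D_a\|\geq\eta.$$
\end{theorem}

\begin{proof}
A trap exists by Propositions \ref{HIGH} and \ref{FRINGE}, together with Lemma \ref{FOCK} in case (c). Apply Theorem \ref{TRAP}.
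\end{proof}

The theorem also constrains any larger theory which contains a particle.

\begin{corollary}\label{ESCAPE}
Let $D$ be a counter for an arbitrary positive-energy system, and suppose that $M\xi=m\xi$ and $D\xi\neq0$. If an instrument for $D$ has $\sig_d(\Phi)=0$ for some $d$, then there is no $m'\geq m$ such that it maps all states with $M\leq m'$ into states with $M\leq m'$.
\end{corollary}

\begin{proof}
Otherwise it restricts to an instrument for the compression of $D$ to the spectral subspace $M\leq m'$, again with $\sig_d=0$. The compression is a counter satisfying (b).
\end{proof}

\begin{remark}
\begin{itemize}
\item[(1)] Case (a) applies to the Newton--Wigner observable, to Terno's observable and its generalization in \cite{M23}, and to the causal positive-energy one-particle observables of \cite{C17,C24,DM,CDM}. For all of them, (I2) has a negative answer.
\item[(2)] Inefficient detectors are included, since $\epsilon D$ is a counter for $0<\epsilon\leq1$. Absorbing detectors are included by adding to $\cH$ a vacuum vector annihilated by $D$.
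\item[(3)] Case (c) applies to any measurement of a count $k\in\{0,\dots,N_0\}$ with mean $d\Gamma(D_1)$. One declares a click with probability $k/N_0$. \hfill$\blacksquare$
\end{itemize}
\end{remark}

\section{An elementary particle admits no local operations}\label{secRIGID}

Let $\mathcal P$ be the universal covering of the proper orthochronous Poincar\'e group. Its elements are written $g=(\Lambda,a)$, with $U_g=U_aU_\Lambda$ and $B_g:=U_gBU_g^\dagger$. An {\bf operation} is a map $\Phi(B)=\sum_jK_j^\dagger BK_j$ on $\gB(\cH)$ with $\Phi(I)\leq I$. It need not be a measurement of position.

\begin{theorem}\label{RIGID}
Let $U$ be an irreducible positive-energy representation of $\mathcal P$, either massive, or massless with finite helicity. Let $D\neq0$ be a counter and $\Phi$ an operation. Suppose that for every $\Lambda$ there is $d>0$ with
$$\Phi(D_{(\Lambda,a)})=D_{(\Lambda,a)}\quad\mbox{for all $a\in\cW_d$}.$$
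Then $\Phi$ is the identity map.

In particular, let $\sE$ be a spatial localization observable for $U$. If an operation fixes $\sE(\Delta')$ for all bounded spatial sets $\Delta'$ in a wedge, or in the causal complement of a bounded region, then it is the identity.
\end{theorem}

The statement is akin to Arveson's boundary theorem \cite{Arv}. Step 2 below begins with the eigenspace argument of \cite{BS}. Step 3 adapts the argument that non-orthogonal states cannot be distinguished without disturbance \cite{BBM}.

\begin{proof}
I use the same letter for a subspace and its orthogonal projector.

{\em Step 1: a finite-dimensional eigenspace.} Take $A=\int D_b\,d\mu(b)$ from Proposition \ref{FRINGE}, with $\lambda:=\sup\sigma(A)>0$. In the momentum representation $\cH=L^2(\bR^3;\bC^r)$ with $r$ finite, and $W$ acts as a bounded measurable family of maps $W(p):\bC^r\to\cH$. Therefore $f(X)W(I-\Pi_R)$ is Hilbert--Schmidt for $f\in C_c^\infty(\bR^3)$. By (\ref{DIL}), $A-\Pi_RA\Pi_R$ is compact. Proposition \ref{HIGH} then places the essential spectrum of $A$ in $(-\infty,0]$. So $\lambda$ is an eigenvalue with a finite-dimensional eigenspace $Q$.

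{\em Step 2: all its transforms are invariant.} Fix $\Lambda$. Since $A_{(\Lambda,a)}=\int D_{(\Lambda,a+\Lambda b)}\,d\mu(b)$, we have $\Phi(A_g)=A_g$ for $g=(\Lambda,a)$ with $a$ in a non-empty open set. For such $g$ and a unit vector $\psi\in Q_g$,
$$0\leq\sum_j\langle K_j\psi|(\lambda I-A_g)K_j\psi\rangle=\lambda\big(\langle\psi|\Phi(I)\psi\rangle-1\big)\leq0.$$
Thus $K_jQ_g\subset Q_g$ and $(I-\Phi(I))Q_g=0$. If $e_1,\dots,e_q$ is a basis of $U_\Lambda Q$, these conditions read
$$K_jU_ae_i\wedge U_ae_1\wedge\cdots\wedge U_ae_q=0,\qquad(I-\Phi(I))U_ae_i=0.$$
Both extend to all $a$ by Lemma \ref{UC}(1), applied in the first case to the positive-energy representation $U^{\otimes(q+1)}$. Hence every $Q_g$, $g\in\mathcal P$, is invariant under every $K_j$. The $Q_g$ span $\cH$ by irreducibility, so also $\Phi(I)=I$.

{\em Step 3: the $K_j$ commute with a family of projectors.} Replace $Q$ by a non-zero subspace of least dimension such that all $Q_g$ are invariant under all $K_j$. Fix $g$, and put
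$$c:=\|Q_gQ\|,\qquad Q':=\{\psi\in Q\:|\:\|Q_g\psi\|=c\|\psi\|\}.$$
This is the top eigenspace of $QQ_gQ$ in $Q$. For $\psi\in Q'$, the invariance of $Q_g$ and $\sum_jK_j^\dagger K_j=I$ give
$$\sum_j\|Q_gK_j\psi-K_jQ_g\psi\|^2=\sum_j\big(\|Q_gK_j\psi\|^2-c^2\|K_j\psi\|^2\big).$$
Each term on the right is non-positive, because $K_j\psi\in Q$. So all terms vanish, that is, $K_j\psi\in Q'$ and $[K_j,Q_g]\psi=0$.

The same argument for the pair $(Q_h,Q_{hg})$ shows that $Q'_h$ is invariant and that $[K_j,Q_{hg}]$ vanishes on it, for every $h\in\mathcal P$. Minimality forces $Q'=Q$. As $g$ and $h$ are arbitrary and the $Q_h$ span $\cH$, every $K_j$ lies in the commutant $\mathcal N$ of $\{Q_g\}_{g\in\mathcal P}$.

{\em Step 4: the commutant is trivial.} Suppose $Y\in\mathcal N$ and $YQ=0$. The map $g\mapsto Q_g$ is norm continuous, so $\{g\:|\:YQ_g=0\}$ is closed. It is also open. Indeed, if $YQ_g=0$ and $\|Q_{g'}-Q_g\|<1$, then $Q_{g'}$ maps $Q_g$ onto $Q_{g'}$, and $YQ_{g'}Q_g=Q_{g'}YQ_g=0$. Since $\mathcal P$ is connected, $Y=0$. Restriction to $Q$ is thus injective on $\mathcal N$, and $\mathcal N$ is finite-dimensional.

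Conjugation by $U_g$ is a continuous isometric representation of $\mathcal P$ on $\mathcal N$. Every bounded continuous finite-dimensional representation of $SL(2,\bC)$ is trivial, and the conjugates of $SL(2,\bC)$ generate $\mathcal P$. Hence $\mathcal N$ commutes with $U$, and $\mathcal N=\bC I$ by Schur's lemma. The $K_j$ are scalars and $\Phi(I)=I$, so $\Phi$ is the identity.

For the last assertion, take $D=\sE(\Delta)\neq0$ with $\Delta$ a ball. In suitable coordinates, both kinds of region contain a wedge $\cW_d$.
\end{proof}

\section{A spatial localization observable which is measurable without signals}\label{secGO}

\subsection{The statement and the heuristic idea}

Corollary \ref{ESCAPE} suggests looking for measurements which keep increasing the mass. In this section $p$ and $x$ denote four-vectors, and $M(p):=\sqrt{-p\cdot p}$. Fix $m_0>0$ and consider
\begin{equation}\label{REP}
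\cH:=L^2(\{p\in\sV_+\:|\:M(p)\geq m_0\},d^4p),\qquad(U_{(\Lambda,a)}\psi)(p):=e^{-ip\cdot a}\psi(\Lambda^{-1}p).
\end{equation}
This is the spinless positive-energy representation of the orthochronous Poincar\'e group with Lebesgue mass spectrum $[m_0,\infty)$.

\begin{theorem}\label{GO}
The representation (\ref{REP}) admits a spatial localization observable $\sE$ satisfying Castrigiano's causality condition, and normal completely positive maps $\Phi_\Delta$ on $\gB(\cH)$, with the following properties.
\begin{itemize}
\item[(1)] On every spacelike hyperplane, $\Delta\mapsto\Phi_\Delta$ is $\sigma$-additive and $\Phi_\Delta(I)=\sE(\Delta)$. The family is covariant: $\Phi_{g\Delta}(B_g)=\Phi_\Delta(B)_g$.
\item[(2)] For Lebesgue sets $\Delta_1,\dots,\Delta_k$ in arbitrary spacelike hyperplanes, the sequential effect
$$\sE(\Delta_1,\dots,\Delta_k):=\Phi_{\Delta_1}\circ\cdots\circ\Phi_{\Delta_k}(I)$$
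is invariant under permutations of its arguments.
\item[(3)] For every spacelike hyperplane $\Sigma$, the non-selective map $\Phi_\Sigma$ fixes all sequential effects. In particular, $(\Phi_{\Sigma\setminus\Delta},\Phi_\Delta)$ is the dual of an instrument for $\sE(\Delta)$ which disturbs no $\sE(\Delta')$.
\item[(4)] The commutativity condition (\ref{MC}) fails.
\end{itemize}
\end{theorem}

The idea is to attach to each state a probability density for a classical timelike line. A position measurement is a noisy observation of that line. After the observation the system is prepared again, at higher masses, in a state whose density is {\em exactly} the one prescribed by Bayes' rule. Heavier states can be made more nearly classical, and this leaves enough room for an exact preparation.

Timelike lines were used to obtain causal localizations by Castrigiano \cite{C25}. The maps $V_\epsilon$ below are of the type used by Toller \cite{Toller} to localize events. The successive approximation in Proposition \ref{PREP} is in the spirit of \cite{Bonsall}.

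\subsection{Events equipped with a four-velocity}

Let $Z:=\bR^4\times\sT_+$, with points $z=(x,u)$ and the Poincar\'e-invariant Riemannian metric
$$dx\cdot dx+2(u\cdot dx)^2+du\cdot du.$$
It is homogeneous, hence complete. Its distance is denoted by $\varrho$. Its volume is $dz=d^4x\,du$, where $du$ is the hyperbolic volume on $\sT_+$.

By a {\bf kernel} I mean a symmetric, Poincar\'e-invariant function $\kappa\geq0$ on $Z\times Z$ with $\int\kappa(z,z')\,dz'=1$. It acts on functions as an integral operator. For $\beta\geq0$ put
$$\|\kappa\|_\beta:=\int\kappa(z,z')e^{\beta\varrho(z,z')}dz',$$
which does not depend on $z$. Two families of kernels are needed.

The first is $\kappa^L(z,z'):=c_Le^{-L\varrho(z,z')}$, with $c_L$ a normalization constant. Balls in a homogeneous Riemannian manifold grow at most exponentially in volume. So $\kappa^L$ is defined for all $L\geq L_0$, for some fixed $L_0>0$.

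For the second, choose for each $\epsilon>0$ a smooth real function $\chi_\epsilon(u,u')$ on $\sT_+\times\sT_+$. It is required to depend only on the hyperbolic distance, to vanish when that exceeds $\epsilon$, and to satisfy $\int\chi_\epsilon(u,u')^2du=1$. By Plancherel's theorem,
$$(V_\epsilon\psi)(x,u):=\frac1{(2\pi)^2}\int e^{ip\cdot x}\chi_\epsilon\big(u,p/M(p)\big)\psi(p)\,d^4p$$
defines an isometry $\cH\to L^2(Z)$, and $(V_\epsilon U_g\psi)(z)=(V_\epsilon\psi)(g^{-1}z)$. Fix a real $b\in C_c^\infty((1,2))$ with $\int b(M)^2M^3dM=1$. For $s\geq m_0$ define
$$\varphi^{\epsilon,s}_{(x,u)}(p):=s^{-2}\,b(M(p)/s)\,\chi_\epsilon\big(u,p/M(p)\big)\,e^{-ip\cdot x}.$$
These are unit vectors, since $d^4p=M^3dM\,du$. Their masses lie in $(s,2s)$, and $U_g\varphi^{\epsilon,s}_z=\varphi^{\epsilon,s}_{gz}$. The function
$$\nu^{\epsilon,s}(z,z'):=|(V_\epsilon\varphi_z^{\epsilon,s})(z')|^2$$
is a kernel. Its symmetry follows from the reality of $b$ and $\chi_\epsilon$.

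\begin{lemma}\label{KERNELS}
For every $\beta\geq0$ and $\epsilon>0$,
$$\lim_{L\to\infty}\|\kappa^L\|_\beta=1,\qquad\limsup_{s\to\infty}\|\nu^{\epsilon,s}\|_\beta\leq e^{2\beta\epsilon}.$$
\end{lemma}
\begin{proof} See Appendix \ref{APP}. \end{proof}

\subsection{Exact preparation of a classical density}

Put $\epsilon_0:=1$, $\kappa_0:=\kappa^{L_0}$ and $\beta_0:=2L_0$. For $n\geq1$, Lemma \ref{KERNELS} allows us to choose recursively $\epsilon_n$, $L_n$ and $m_n\geq2m_{n-1}$ such that $\kappa_n:=\kappa^{L_n}$ and $\nu_n:=\nu^{\epsilon_n,m_n}$ satisfy
\begin{equation}\label{CHOICE}
\|\kappa_n\|_{\beta_{n-1}}\|\nu_n\|_{\beta_{n-1}}\leq\tfrac32.
\end{equation}
We then set $\beta_n:=4\beta_{n-1}+3L_n$. Note that $\beta_n\geq L_n+L_0$ for all $n\geq0$.

Let $P_n$ be the spectral projector of $M$ for $[m_n,m_{n+1})$, so that $\sum_{n\geq0}P_n=I$. For $n\geq1$, the vectors $\varphi_{n,z}:=\varphi_z^{\epsilon_n,m_n}$ lie in its range. For a trace-class operator $\rho$, let $r_n^\rho\in L^1(Z)$ be the density of the measure
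$$S\mapsto\tr(\rho\,P_nV_{\epsilon_n}^\dagger1_SV_{\epsilon_n}P_n).$$
The {\bf classical density} of $\rho$ is
$$w^\rho:=\sum_{n\geq0}\kappa_nr_n^\rho.$$
The map $\rho\mapsto w^\rho$ is linear, positive and covariant, and $\int w^\rho dz=\tr\rho$.

Call a function $w\geq0$ on $Z$ {\bf $\beta$-regular} if $w(z)\leq e^{\beta\varrho(z,z')}w(z')$ for all $z,z'$. For $w>0$ this means that $w$ is locally Lipschitz with $|\nabla w|\leq\beta w$ almost everywhere.

\begin{proposition}\label{PREP}
For every $n\geq0$ there is an additive, covariant, $L^1$-continuous map $R_n$ from the integrable $\beta_n$-regular functions to the positive trace-class operators, such that $R_n[w]$ has classical density $w$.
\end{proposition}

\begin{proof}
Put $w_n:=w$ and
$$w_k:=w_{k-1}-\tfrac12\kappa_k\nu_kw_{k-1}\qquad(k>n).$$
I claim that $w_k$ is $\beta_k$-regular. We may suppose $w>0$. Assume the claim for $k-1$. By (\ref{CHOICE}), $\kappa_k\nu_kw_{k-1}\leq\frac32w_{k-1}$, and so $w_k\geq\frac14w_{k-1}$. Moreover $\kappa_k\nu_kw_{k-1}$ is $L_k$-regular, being a positive superposition of the functions $\kappa_k(\cdot,z)$. Therefore
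$$|\nabla w_k|\leq\big(\beta_{k-1}+\tfrac34L_k\big)w_{k-1}\leq\beta_kw_k,$$
which proves the claim.

Since $\int w_k\,dz=\frac12\int w_{k-1}\,dz$, the series of positive operators
$$R_n[w]:=\frac12\sum_{k>n}\int w_{k-1}(z)\,|\varphi_{k,z}\rangle\langle\varphi_{k,z}|\,dz$$
converges in trace norm, uniformly for bounded $\int w\,dz$. Each term is linear, covariant and $L^1$-continuous in $w$. The classical density of the sum is
$$\sum_{k>n}\tfrac12\kappa_k\nu_kw_{k-1}=\sum_{k>n}(w_{k-1}-w_k)=w.$$
\end{proof}

\subsection{The observable and its instruments}

\begin{proof}[Proof of Theorem \ref{GO}]
For a Lebesgue subset $\Delta$ of a spacelike hyperplane $\Sigma$, put
$$S(\Delta):=\{(x,u)\in Z\:|\:\mbox{the line $x+\bR u$ meets $\Delta$}\},\qquad f_\Delta:=\kappa_01_{S(\Delta)}.$$
Every timelike line meets $\Sigma$ exactly once. The resulting map $Z\to\Sigma$ is a smooth submersion, so $S(\Delta)$ is Lebesgue measurable. The functions $f_\Delta$ are $L_0$-regular, covariant and $\sigma$-additive in $\Delta$, with $f_\Sigma=1$.

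The function $f_\Delta\,\kappa_n(\cdot,z)$ is integrable and $(L_0+L_n)$-regular, hence $\beta_n$-regular. We may therefore define
$$\cI_\Delta(\rho):=\sum_{n\geq0}\int r_n^\rho(z)\,R_n[f_\Delta\,\kappa_n(\cdot,z)]\,dz.$$
This map measures $(n,z)$ and then prepares a positive operator of trace at most one, so it is completely positive. It is covariant and finitely additive in $\Delta$. By Proposition \ref{PREP}, it implements Bayes' rule:
\begin{equation}\label{BAYES}
w^{\cI_\Delta(\rho)}=f_\Delta\,w^\rho.
\end{equation}
In particular $\tr\cI_\Delta(\rho)=\int f_\Delta w^\rho dz$ is $\sigma$-additive in $\Delta$. By positivity, $\cI_\Delta(\rho)$ is then $\sigma$-additive in trace norm.

Let $\Phi_\Delta$ be the dual of $\cI_\Delta$, and put $\sE(\Delta):=\Phi_\Delta(I)$. This is a spatial localization observable, and (1) holds. A timelike line through $\Delta$ meets any other spacelike hyperplane inside $J^+(\Delta)\cup J^-(\Delta)$, which proves (\ref{CC}).

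Iterating (\ref{BAYES}) gives
$$\tr\big(\rho\,\sE(\Delta_1,\dots,\Delta_k)\big)=\int f_{\Delta_1}\cdots f_{\Delta_k}\,w^\rho\,dz.$$
This proves (2), and also (3) because $f_\Sigma=1$. Finally, $\sE$ is additive, covariant and non-zero on some bounded set, and the energy is positive. So (4) follows from the Halvorson--Clifton theorem quoted in the Introduction.
\end{proof}

\section{Discussion}

For a single particle, the freedom in the choice of the post-measurement state does not reconcile position measurements with Einstein causality. In particular, a solution of (I1) never extends to a solution of (I2) within the one-particle theory. Theorem \ref{RIGID} shows that the difficulty is not special to measurements. Once position probabilities are regarded as locally accessible, the one-particle space of a Wigner particle of finite spin or helicity supports no non-trivial local intervention.

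These results do not conflict with local measurement schemes in quantum field theory \cite{FV}. By the Reeh--Schlieder theorem, a non-zero local effect has a positive vacuum expectation value, so it violates (\ref{ADD}). Nor do they prevent localization POVMs from being excellent approximations. The constant $\eta$ is obtained by contradiction, and I have no estimate of its decay with $d$.

Theorem \ref{GO} shows that some restriction like those in Theorem \ref{NOGO} is necessary. The absence of signals there refers to arbitrary sequences of the position measurements of the model. The instruments do change the mass, which is a global observable, and I do not claim that they arise from a local interaction in a field theory.

I have not classified all systems which admit non-signalling position measurements. The most interesting remaining case is a system with a detectable mass eigenvalue and unbounded mass, whose counter does not commute with $M$. Corollary \ref{ESCAPE} says what a non-signalling instrument would have to do in that case, but it does not decide whether one exists.

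\appendix
\section{Proof of some lemmata}\label{APP}

\noindent{\bf Proof of Lemma \ref{UC}}. A bounded function on $\bR^4$ whose Fourier transform is supported in one closed half of the light cone is the boundary value of a function holomorphic in a tube. If it vanishes on an open set, it vanishes almost everywhere \cite[Theorem 2-17]{SW}. Applied to $a\mapsto\langle\chi|BU_a\psi\rangle$, this proves (1).

For (2), take any unit vectors $\chi_k$ and put $h_k(a):=\langle\chi_k|B_kU_a\psi_k\rangle$. This sequence is bounded in $L^\infty(\bR^4)$. Every weak$^*$ cluster point has the same spectral property and vanishes on $O$. Hence $h_k\to0$ in the weak$^*$ topology. The function $e^{-p^0}$ on $\overline{\sV_+}$ extends to a Schwartz function, so $e^{-H}=\int\zeta(b)U_b\,db$ with $\zeta\in L^1(\bR^4)$. Therefore
$$\langle\chi_k|B_kU_ae^{-H}\psi_k\rangle=\int\zeta(b)h_k(a+b)\,db\to0.$$
The $\chi_k$ are arbitrary, and (2) follows. \hfill$\Box$

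\bigskip
\noindent{\bf Proof of Lemma \ref{EGOROV}}. Let $\mathfrak A$ be the $C^*$-algebra of bounded norm-continuous functions $[0,\infty)\to\gB(L^2(\bR^3))$. Let $\mathfrak J$ be the closed ideal of those which are compact-valued and vanish at infinity, and let $\pi:\mathfrak A\to\mathfrak A/\mathfrak J$ be the quotient map. The family $B=(B_m)$ belongs to $\mathfrak A$. It suffices to prove $\pi(B)\leq0$, since then $\pi(B_+)=\pi(B)_+=0$. I use the standard fact that
\begin{equation}\label{COMPACT}
h(X)r(m,P),\ r(m,P)h(X)\in\mathfrak J\quad\mbox{for $h\in C_0(\bR^3)$, $r\in C_0([0,\infty)\times\bR^3)$}.
\end{equation}

Put $v_m(p):=p/\omega_m(p)$, which takes values in the closed unit ball $\mathbb B$. For fixed $q$, both
$$v_m(p+q)-v_m(p)\quad\mbox{and}\quad\omega_m(p+q)-\omega_m(p)-q\cdot v_m(p)$$
tend to zero as $(m,p)\to\infty$. For $h\in C_c^\infty(\bR^3)$ and $\phi\in C(\mathbb B)$, consider
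$$C:=[h(X),\phi(v_m(P))]=\int\hat h(q)e^{iq\cdot X}\big(\phi(v_m(P))-\phi(v_m(P+q))\big)dq.$$
Let $0\leq r_k\leq1$ be continuous cut-offs of compact support, equal to $1$ where $\omega_m(p)\leq k$. Then $Cr_k(m,P)\to C$ in $\mathfrak A$ by dominated convergence, and $Cr_k(m,P)\in\mathfrak J$ by (\ref{COMPACT}). Thus $C\in\mathfrak J$. Consequently there is a $*$-homomorphism
$$\Theta:C_0(\bR^3\times\mathbb B)\to\mathfrak A/\mathfrak J,\qquad\Theta(h\otimes\phi)=\pi\big(h(X)\phi(v_m(P))\big).$$

Let $f^t:=e^{it\omega_m(P)}f(X)e^{-it\omega_m(P)}$ with $f\in C_c^\infty(\bR^3)$. After multiplication on the left by $h(X)$, the integral (\ref{FOURIER}) converges in the norm of $\mathfrak A$. By (\ref{COMPACT}) we may replace $\omega_m(P+q)-\omega_m(P)$ there by $q\cdot v_m(P)$, modulo $\mathfrak J$. This gives
$$\pi(h(X)f^t)=\Theta\big(h(x)f(x+tv)\big).$$
The operators $X_jf^t$ are bounded uniformly in $m$, because
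$$e^{-it\omega_m(P)}X_je^{it\omega_m(P)}=X_j-tv_m(P)_j.$$
So $h(X)f^t\to f^t$ in $\mathfrak A$ when $0\leq h\leq1$ equals $1$ on larger and larger balls. Hence $\pi(f^t)=\Theta(f(x+tv))$, and (\ref{TEST}) yields $\pi(B)\leq0$. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Lemma \ref{FOCK}}. Let $\lambda:=\sup\sigma(A)$, and let $Q$ be the spectral projector of $A$ for $[\lambda/2,\lambda]$. Take a smooth function $0\leq\theta\leq1$ on $\bR^3$, equal to $0$ for $|p|\leq1$ and to $1$ for $|p|\geq2$. Put $\theta_R:=\theta(P/R)$.

The operator $A$ is norm continuous under spatial translations. The Fourier representation of $1-\theta$ therefore gives $\|[\theta_R,A]\|\to0$ as $R\to\infty$. Also $\Pi_R\theta_R=\theta_R$. It follows, first for polynomials and then for all continuous $\phi$, that
$$\|\theta_R\phi(A)-\phi(\Pi_RA\Pi_R)\theta_R\|\to0.$$
Take $\phi=0$ on $(-\infty,\lambda/4]$ and $\phi=1$ on $[\lambda/2,\infty)$. By Proposition \ref{HIGH}, $\phi(\Pi_RA\Pi_R)=0$ for large $R$. Hence $\|\theta_RQ\|\to0$. Since $M$ is bounded, there is $E$ with $\|1_{(E,\infty)}(H)Q\|\leq1/(2N_0)$.

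On $\cH^{\leq N_0}$ we have $\sup\sigma(d\Gamma(A))=N_0\lambda$. Let $\mathcal L$ be the $N_0$-th symmetric power of $Q\cH$. It reduces $d\Gamma(A)$, and $d\Gamma(A)\leq N_0\lambda-\lambda/2$ on $\mathcal L^\perp$. So the distance from $\mathcal L$ of any maximizing sequence tends to zero. For a unit vector in $\mathcal L$, the component of total energy above $N_0E$ has norm at most $1/2$. Thus $e^{-d\Gamma(H)}$ is bounded away from zero on the unit sphere of $\mathcal L$, and $d\Gamma(A)$ is a trap. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Lemma \ref{KERNELS}}. Let ${\rm vol}(r)$ be the volume of a ball of radius $r$ in $Z$. Then $c_L^{-1}\geq{\rm vol}(r/2)e^{-Lr/2}$. Splitting the integral at $\varrho=r$, we get for $L\geq L_0+\beta$
$$1\leq\|\kappa^L\|_\beta\leq e^{\beta r}+\frac{e^{Lr/2}\,e^{-(L-\beta-L_0)r}}{c_{L_0}{\rm vol}(r/2)}.$$
Let $L\to\infty$ and then $r\to0$ to obtain the first limit.

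For the second, put $u_0:=(1,0,0,0)$ and $z_0:=(0,u_0)$, and let $|x|$ be the Euclidean norm on $\bR^4$. I claim that
\begin{equation}\label{LOG}
\varrho(z_0,(x,u_0))\leq2+4\log(1+|x|).
\end{equation}
Indeed, $x$ is the sum of two vectors of the form $\alpha(1,e)$, with $\alpha\in\bR$ and $|e|=1$, each of Euclidean norm at most $|x|$. To travel along one of them, put $r:=\log(1+|x|)$ and first move $u_0$ to $(\cosh r,e\sinh r)$, along a path of length $r$. At this four-velocity the displacement has length at most $|x|e^{-r}\leq1$. Then return to $u_0$. Doing this twice proves (\ref{LOG}).

A change of variables gives $\nu^{\epsilon,s}(z_0,(x,u))=s^4\,\upsilon(sx,u)$, where $\upsilon$ is a probability density independent of $s$. It vanishes unless $u$ is within $2\epsilon$ of $u_0$. It decreases rapidly in $x$, uniformly in $u$, being the squared modulus of the Fourier transform of a smooth function of compact support. Hence
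$$\|\nu^{\epsilon,s}\|_\beta\leq e^{2\beta\epsilon}\int\upsilon(x,u)\,e^{\beta\varrho(z_0,(x/s,u_0))}\,d^4x\,du.$$
By (\ref{LOG}) and dominated convergence, the integral tends to $1$ as $s\to\infty$. \hfill$\Box$

\end{document}
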